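\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\fin}{$\hfill //$\medskip}

\title{Best constants in $L^p$ Hardy inequalities for Lipschitz graphs
of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best constant in the $L^p$ Hardy inequality when distance is measured
from an arbitrary $L$-Lipschitz graph of dimension $m$ and codimension $k\neq p$.
For $k=1$ this is the Hardy inequality on Lipschitz domains. For all $m$, $k$ and $p$
we find the sharp order of the constant as $L\to\infty$, and the sharp order of its
deviation from the flat value as $L\to0$. The deviation is of order $L^4\log^2L$ for
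curves, $L^4\log^4L$ for surfaces and $L^{2m/(m-1)}$ for $m\geq3$. We also compute
exactly the best constant that is independent of $m$, together with its logarithmic
correction.\newline
{\bf AMS Subject Classification: }26D10, 35A23 (42B25, 46E35)\newline
{\bf Keywords: }Hardy inequality, best constant, Lipschitz domain, Carleson measure
\end{abstract}

\section{Introduction}

Let $K\subset\R^N$ be an affine subspace of codimension $k$ and let $d(x)=\dist(x,K)$.
For $p>1$, $p\neq k$, Hardy's inequality reads
\begin{equation}
\int_{\R^N}|\nabla u|^pdx\geq\Bigl|\frac{k-p}{p}\Bigr|^p\int_{\R^N}\frac{|u|^p}{d^p}dx,
\qquad u\in C_c^\infty(\R^N\setminus K),
\label{flat}
\end{equation}
and its constant cannot be increased. With $k=1$ the same constant is valid on convex
domains \cite{MMP}. Barbatis, Filippas and Tertikas \cite{BFT} extended (\ref{flat}),
with a sharp logarithmic remainder, to surfaces of any codimension for which
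\begin{equation}
(p-k)(d\Delta d+1-k)\leq0 .
\tag{C}
\end{equation}

Much less is known once this condition is dropped. Ancona \cite{A} obtained the
constant $1/16$ for $p=2$ and simply connected planar domains. Laptev and Sobolev
\cite{LS} made this depend on the amount of non-convexity. For the planar domain
$\Omega$ above an $L$-Lipschitz graph their theorem gives
\[
\int_\Omega|\nabla u|^2dx\geq\frac14\Bigl(1+\frac2\pi\arctan L\Bigr)^{-2}
\int_\Omega\frac{u^2}{d^2}dx .
\]
A lower bound under an exterior cone condition in higher dimensions is given in
\cite{DP}. Best constants have been characterized for sectors and cones \cite{D,DPP}
and for quadrilaterals \cite{BT}. In particular, a sector keeps the constant $1/4$ up
to an angle of about $1.546\pi$. Perturbations of the domain are studied in \cite{BL},
and sharp upper bounds for arbitrary domains have recently been proved in \cite{Y}.
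We refer to \cite{B} for a survey.

The purpose of this article is to find how small the constant can be for a surface of
given slope. We write $N=m+k$ with $m,k\geq1$, and $x=(y,z)\in\R^m\times\R^k$. An
{\em $L$-Lipschitz graph} is a set
\[
K=\{(y,h(y)):y\in\R^m\},\qquad |h(y)-h(y')|\leq L|y-y'| .
\]
We fix $k$ and $p>1$, $p\neq k$, and denote by $\mu_m(L)$ the largest number such that
\begin{equation}
\int_{\R^N}|\nabla u|^pdx\geq\mu_m(L)\int_{\R^N}\frac{|u|^p}{d^p}dx
\label{hardy}
\end{equation}
for all $L$-Lipschitz graphs $K$ and all $u\in C_c^\infty(\R^N\setminus K)$. We set
\[
H=\frac{k-p}{p},\qquad\lambda=\sqrt{1+L^2},\qquad X(t)=-1/\log t .
\]
Clearly $\mu_m(L)\leq|H|^p$. The first theorem identifies the best constants that are
valid in all dimensions at once.

\medskip
{\bf Theorem A (Dimension-free Improved Hardy Inequality)}
{\em (1) We have $\mu_m(L)\geq\lambda^{-p}|H|^p$. Moreover, there is $D_0=D_0(k,p)$ such
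that for every $L$-Lipschitz graph, every $u\in C_c^\infty(\{0<d<R\})$ and every
$D\geq D_0\lambda R$,
\begin{equation}
\lambda^p\int|\nabla u|^pdx\geq|H|^p\int\frac{|u|^p}{d^p}dx
+\frac{p-1}{2p}|H|^{p-2}\int\frac{|u|^p}{d^p}X^2(d/D)\,dx .
\label{improved}
\end{equation}
(2) For every $L>0$,
\[
\lim_{m\to\infty}\mu_m(L)=\Bigl|\frac{k-p}{p}\Bigr|^p(1+L^2)^{-p/2}.
\]
If (\ref{improved}) is to hold for all $m$, then its second constant cannot be increased,
and $X^2$ cannot be replaced by $cX^\gamma$ with $c>0$ and $\gamma<2$.}
\medskip

Our main results concern a fixed dimension. We write $a\asymp b$ if $a/b$ lies between
two positive constants that depend only on $m$, $k$ and $p$.

\medskip
{\bf Theorem B (Steep graphs)}
{\em For $L\geq2$,
\[
\mu_m(L)\asymp
\begin{cases}
L^{-p\min\{1,\,m/k\}},&1<p<k,\\
L^{-(N-1-p)\min\{1,\,p/m\}},&k<p<N-1,\\
(\log L)^{-p},&p=N-1>k,\\
1,&p>N-1.
\end{cases}
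\]}

{\bf Theorem C (Almost flat graphs)}
{\em There is $L_0=L_0(m,k,p)>0$ such that for $0<L\leq L_0$,
\[
\Bigl|\frac{k-p}{p}\Bigr|^p-\mu_m(L)\asymp
\begin{cases}
L^4\log^2(1/L),&m=1,\\
L^4\log^4(1/L),&m=2,\\
L^{2m/(m-1)},&m\geq3.
\end{cases}
\]}

Let us comment on these statements.

1. For $k=1$, the number $\mu_m(L)$ is the infimum of the Hardy constants of the domains
$\{z>h(y)\}$. It is also the least weak Hardy constant of a bounded domain with Lipschitz
constant $L$; see the end of Section 5. For $p=2$ the theorems give:
\[
\begin{array}{c|ccc}
&N=2&N=3&N\geq4\\ \hline
\frac14-\mu_{N-1}(L),\ L\to0\rule{0pt}{15pt}&L^4\log^2L&L^4\log^4L&L^{2+2/(N-2)}\\[3pt]
\mu_{N-1}(L),\ L\to\infty&1&(\log L)^{-2}&L^{-2+4/(N-1)}
\end{array}
\]

2. Sectors and circular cones are far from extremal. In contrast with sectors, general
graphs lose the flat constant for every $L>0$. For $p<N-1$, the Hardy constant of the
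exterior of a thin circular cone stays bounded below as the cone closes (apply Hardy's
inequality outside a ball on each cross section), whereas $\mu_m(L)\to0$.

3. Part (1) of Theorem A follows at once by slicing; the point is that it is optimal.
In a fixed dimension slicing never gives the correct deviation for small $L$, and it gives
the correct order for large $L$ only if $p<k\leq m$. The last line of Theorem B is a
qualitative form of Ancona's theorem and is included for completeness.

4. We do not obtain the exact value of $\mu_m(L)$ for fixed $m$. That problem remains open.

\medskip
For large $L$ we use a pointwise Hardy inequality in the spirit of \cite{H,KM}, with a
measure on $K$ and maximal operators adapted to the slope. For small $L$ we use the
substitution $u=d^{-H}v$ as in \cite{BFT}. It produces a term whose sign would be given
by (C). We show instead that the vector field $d^{1-k}\nabla d$ is divergence-free up to
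an error of Carleson type. For this we borrow, in simplified form, a change of variables
of David, Feneuil and Mayboroda \cite{DFM}. The dependence on $m$ enters through the
uniform flatness numbers of Jones \cite{J}. Their averaged versions always obey a square
function estimate \cite{Do}, but they themselves need not, as Fang showed \cite{F}. The
spikes of Section 6 exploit this phenomenon.

Section 2 contains two geometric lemmas. The Hardy inequalities are proved in Sections 3
and 4, and their optimality in Sections 5 and 6. Some square function estimates are
deferred to the Appendix.

\section{The geometry of Lipschitz graphs}

The letters $c,C$ and the symbol $O(\cdot)$ refer to constants depending only on $m,k,p$,
unless we say otherwise. The mean of $g$ over $E$ is written $\langle g\rangle_E$, and $e_1$
is the first basis vector of $\R^k$. Since $|z-h(y)|\leq|z-h(y')|+L|y-y'|$ for every $y'$,
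\begin{equation}
d(y,z)\leq|z-h(y)|\leq\lambda\,d(y,z).
\label{vert}
\end{equation}

The first lemma measures how much of a steep graph must lie in a tall box.

\begin{lemma}\label{measure}
Let $0\in K$, $1\leq\Lambda\leq L$ and $\rho=\Lambda/L$. Put
$Q_r=\{|y|<\min(r,1),\ |z|<r\}$. There is a probability measure $\sigma$ on
$K\cap\overline{Q}_\Lambda$ such that
\[
\sigma(x+Q_r)\leq C\Bigl(r^m+\frac r\Lambda\min(1,r/\rho)^{m-1}\Bigr),
\qquad x\in\R^N,\quad0<r\leq1 .
\]
\end{lemma}
{\em Proof.} Let $(\omega,\tau)$ be uniformly distributed in $S^{m-1}\times[1/2,1]$.
If $|h(t\omega)|<\Lambda$ for all $t\in[0,1]$, put $y=\tau\omega$. Otherwise put
$y=t\omega$, where $t>0$ is the least number with $|h(t\omega)|=\tau\Lambda$; then
$\rho/2\leq t\leq1$. Let $\sigma$ be the law of $(y,h(y))$.

In the first alternative $y$ has a bounded density, which accounts for the term $r^m$.
In the second, the event $(y,h(y))\in x+Q_r$ confines $\tau$ to an interval of length
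$2r/\Lambda$. Since $|y|\geq\rho/2$, it also confines $\omega$ to a cap of radius $Cr/\rho$.
This gives the second term. \fin

We now turn to small $L$ and define
\[
\kappa=L^2\log(1/L)\ \ (m=1),\qquad
\kappa=L^2\log^2(1/L)\ \ (m=2),\qquad
\kappa=L^{\frac m{m-1}}\ \ (m\geq3).
\]
Theorem C asserts that $|H|^p-\mu_m(L)\asymp\kappa^2$. Note that $L^2=o(\kappa)$ and
$\kappa=o(L)$ as $L\to0$.

Fix a smooth radial probability density $\varphi$ supported in the unit ball of $\R^m$.
Let $\varphi_t=t^{-m}\varphi(\cdot/t)$, $h_t=\varphi_t*h$, and
\begin{align*}
\alpha(y,t)&=\sup_{|y'-y|\leq2t}\bigl(|\partial_th_t|+t|D^2h_t|+t|\partial_tDh_t|\bigr)(y'),\\
\beta(y,t)&=t^{-1}\sup_{|y'-y|\leq t}|h(y')-h_t(y)-Dh_t(y)(y'-y)| .
\end{align*}
Both are at most $CL$. With $\theta$ ranging over the powers of $2$ in $[\kappa,6L]$, put
\begin{gather*}
W_1=\beta^2\,{\bf1}_{\{\beta\geq\kappa/400\}},\qquad
W_2=\max_\theta|Dh_{2\theta t}(y)-Dh_t(y)|^2,\\
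W_3=\sum_\theta\theta^2\,{\bf1}_{\{\beta(y,2\theta t)\geq\theta/400\}},\qquad
W=\alpha^2+W_1+W_2+W_3 .
\end{gather*}
For a non-negative function of $(y,t)$ we use the Carleson norm
\[
\|W\|_*=\sup_{y_0,R}R^{-m}\int_0^R\!\!\int_{B(y_0,R)}W\,\frac{dy\,dt}t .
\]
We have
\begin{equation}
W\leq CL^2,\qquad\|W\|_*\leq C\kappa .
\label{carl}
\end{equation}
The first bound is obvious and the second is Lemma \ref{square} of the Appendix.

For $\zeta=t\omega$ with $t>0$ and $\omega\in S^{k-1}$ we set
\[
\Psi(y,\zeta)=\bigl(y-G^T\zeta,\ h_t(y)+\zeta\bigr),\qquad G=Dh_t(y),
\]
and we put $\Psi(y,0)=(y,h(y))$. The map $\Psi$ is continuous, and for $\zeta\neq0$
\begin{equation}
D\Psi=\begin{pmatrix}I&-G^T\\G&I\end{pmatrix}+O(\alpha).
\label{dpsi}
\end{equation}
Thus $\Psi-{\rm id}$ is $CL$-Lipschitz. For small $L$ it follows that $\Psi$ is a
bi-Lipschitz map of $\R^N$ onto itself which takes $\{\zeta=0\}$ onto $K$. We write
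$\partial_t\Psi$ for the derivative of $\Psi(y,t\omega)$ with respect to $t$.

\begin{lemma}\label{flatten}
Let $L$ be small. For almost every $x=\Psi(y,t\omega)$,
\[
\Bigl|\frac{d(x)}t-1\Bigr|+|\det D\Psi-1|+|\nabla d(x)-\partial_t\Psi|
\leq C\bigl(\kappa+W(y,t)^{1/2}\bigr).
\]
\end{lemma}
{\em Proof.} By (\ref{dpsi}), $\det D\Psi=1+O(\alpha+L^2)$ and
$\partial_t\Psi=(-G^T\omega,\omega)+O(\alpha)$. Write $x=(\bar y,z)$. We have
$|\bar y-y|\leq Lt$ and $|h_t(y)-h(y)|\leq t\beta$, so (\ref{vert}) gives
$d=t(1+O(\beta+L^2))$.

Assume that $d$ is differentiable at $x$. Let $x^*=(y^*,h(y^*))$ be the nearest point
of $K$ and write $\nabla d=(x-x^*)/d=(\xi,\eta)$. From
$d\leq|z-h(\bar y)|\leq d|\eta|+Ld|\xi|$ we get $|\xi|\leq2L$. Hence $|y^*-y|\leq CLt$ and
\[
d\,\eta=z-h(y^*)=\zeta+tO(\beta+L^2).
\]
Setting $\gamma=|\xi+G^T\eta|\leq3L$, we conclude that
\[
|\nabla d-\partial_t\Psi|\leq\gamma+C(\alpha+\beta+L^2).
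\]
As $\beta\leq\kappa+W_1^{1/2}$, it remains to show that $\gamma^2\leq4W_2+W_3$ whenever
$\gamma\geq\kappa$.

Let $\theta$ be the power of $2$ with $\gamma\leq\theta<2\gamma$, and let $r=2\theta t$.
The identity
\[
y^*-y=-d\,(\xi+G^T\eta)+G^T(d\,\eta-\zeta)
\]
shows that $|y^*-y|\leq d\gamma+CL^2t\leq\frac32\gamma t$. Put $v=\frac t8(\xi+G^T\eta)$.
Both $y^*$ and $y^*+v$ lie in $B(y,r)$, and therefore
\[
|h(y^*+v)-h(y^*)-Dh_r(y)v|\leq2r\beta(y,r).
\]
Every $x'\in K$ satisfies $|x'-x|\geq d$, that is,
$(x'-x^*)\cdot\nabla d\leq|x'-x^*|^2/(2d)$. In particular
\[
\xi\cdot v+\eta\cdot\bigl(h(y^*+v)-h(y^*)\bigr)\leq|v|^2/t .
\]
We combine the last two inequalities and divide by $|v|=\gamma t/8$:
\[
\gamma\leq\gamma/8+|Dh_r(y)-Dh_t(y)|+64\beta(y,r).
\]
So either $\gamma\leq2|Dh_r(y)-Dh_t(y)|$, or $\beta(y,r)\geq3\gamma/512\geq\theta/400$.
In the first case $\gamma^2\leq4W_2$, and in the second $\gamma^2\leq W_3$. \fin

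\section{The Hardy inequality for steep graphs}

{\em Proof of Theorem A (1).} Fix $y$. To the function $u(y,\cdot)$ we apply Hardy's
inequality in $\R^k$ with pole at $h(y)$, or its improved form \cite[Theorem A]{BFT} in
the ball of radius $\lambda R$ about $h(y)$. We then use (\ref{vert}) and the monotonicity
of $X$, and integrate in $y$. \fin

The next two propositions give the lower bounds of Theorem B.

\begin{proposition}
If $1<p<k$ and $L\geq2$, then $\mu_m(L)\geq cL^{-p\min\{1,m/k\}}$.
\end{proposition}
{\em Proof.} The bound $cL^{-p}$ is contained in Theorem A (1). For the other one fix
$q\in(p,k)$. The Fefferman--Phong inequality, in the form \cite{CF}, states that for $V\geq0$
\[
\int V|u|^pdx\leq C\sup_{B_R}\Bigl(R^p\langle V^{q/p}\rangle_{B_R}^{p/q}\Bigr)
\int|\nabla u|^pdx,
\]
the supremum being over all balls. For $r\leq R$ the set $B_R\cap\{d<r\}$ can be covered by
$C(LR/r)^m$ balls of radius $3r$. Its measure is thus at most $C(\Lambda r/R)^k|B_R|$, where
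$\Lambda=L^{m/k}$. Since $q<k$, it follows that
$\langle d^{-q}\rangle_{B_R}\leq C(\Lambda/R)^q$. We take $V=d^{-p}$. \fin

\begin{proposition}\label{steep}
Let $p>k$, $s=N-1-p$, $1\leq\Lambda\leq L$ and $\rho=\Lambda/L$. Then
\[
\mu_m(L)^{-1/p}\leq C\Lambda+C\Lambda^{(k-1)/p}\int_{\rho/2}^1r^{-1-s/p}dr .
\]
\end{proposition}
{\em Proof.} Let $u\in C_c^\infty(\R^N\setminus K)$ and $g=|\nabla u|$. In the sums below $r$
takes the values $2^{-i}\Lambda$, $i\geq0$. Poincar\'e's inequality on the boxes of
Lemma \ref{measure} gives, for every $\xi\in\R^N$,
\begin{equation}
|u(\xi)-\langle u\rangle_{\xi+Q_\Lambda}|\leq C\sum_rr\langle g\rangle_{\xi+Q_r}.
\label{chain}
\end{equation}
Suppose first that $d(x)=1$ and that $0\in K$ is nearest to $x$. For
$\xi\in K\cap\overline Q_\Lambda$ we have $u(\xi)=0$, and the means of $u$ over
$\xi+Q_\Lambda$ and $x+Q_\Lambda$ differ by at most $C\Lambda\langle g\rangle_{x+3Q_\Lambda}$.
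We use (\ref{chain}) at $x$ and at $\xi$, and integrate with respect to $d\sigma(\xi)$:
\[
|u(x)|\leq C\Lambda\,{\cal M}g(x)+C\sum_rr\int g\phi_r\,dx',
\qquad\phi_r(x')=\frac{\sigma(x'+Q_r)}{|Q_r|}.
\]
Here ${\cal M}$ is the maximal operator over products of a ball of $\R^m$ and a ball of $\R^k$.
It is bounded on $L^p$. Each $\phi_r$ is a probability density on $x+3Q_\Lambda$, and by
Lemma \ref{measure} we have $\phi_r\leq\Theta(r)/|Q_\Lambda|$ with
\[
\Theta(r)=C(\Lambda/r)^k+C\,{\bf1}_{\{r\leq1\}}\Lambda^{k-1}r^{1-N}\min(1,r/\rho)^{m-1}.
\]
(For $r>1$ we only use that $\sigma$ has mass one.)

Let $S_rg(x)$ be the supremum of $\int|g|\phi$ over all $t>0$ and all probability densities
$\phi\leq\Theta(r)/|tQ_\Lambda|$ on $x+3tQ_\Lambda$. By translation and scaling, for every
$x\notin K$,
\[
\frac{|u(x)|}{d(x)}\leq C\Lambda\,{\cal M}g(x)+C\sum_rr\,S_rg(x).
\]
The sublinear operator $S_r$ is a contraction on $L^\infty$. It is also dominated by
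$3^N\Theta(r)$ times the maximal operator over the dilates of $Q_\Lambda$, whose weak $(1,1)$
constant depends only on $N$. By the Marcinkiewicz theorem,
$\|S_r\|_{L^p\to L^p}\leq C\Theta(r)^{1/p}$.

It remains to sum $r\Theta(r)^{1/p}$. The first term of $\Theta$ contributes $C\Lambda$,
because $p>k$. The second contributes
\[
C\Lambda^{(k-1)/p}\sum_{r\leq1}r^{-s/p}\min(1,r/\rho)^{(m-1)/p}.
\]
Since $m-1-s=p-k>0$, the terms of this sum with $r<\rho$ add up to at most $C\rho^{-s/p}$.
The result follows. \fin

If $k<p<m$ we choose $\Lambda=L^{s/m}$, which makes the two terms comparable. In all other
cases we choose $\Lambda=1$, and the integral is of order $L^{s/p}$, $\log L$ or $1$
according as $s>0$, $s=0$ or $s<0$. This proves all the lower bounds in Theorem B.

\section{The Hardy inequality for almost flat graphs}

As in \cite{BFT} we consider
\[
I[u]=\int|\nabla u|^pdx-|H|^p\int\frac{|u|^p}{d^p}dx
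\]
and factor out $d^{-H}$. We put
\[
f=d^{k-p}|u|^p,\qquad Y=\frac{d\,|\nabla f|}f,\qquad
A[f]=\int d^{1-k}\nabla d\cdot\nabla f\,dx,
\]
with $Y=0$ where $f=0$. Condition (C) says precisely that $HA[f]\leq0$ for all test
functions $f\geq0$.

\begin{lemma}\label{subst}
We have
\[
I[u]=\int d^{-k}f\,{\cal R}\,dx-H|H|^{p-2}A[f],
\]
where ${\cal R}\geq c\min(Y^2,Y)$, and ${\cal R}\leq CY^2$ wherever $Y\leq1$.
\end{lemma}
{\em Proof.} Where $f>0$ we have $|\nabla u|^p=d^{-k}f|a-b|^p$, with $a=H\nabla d$ and
$b=d\nabla f/(pf)$. Take ${\cal R}=|a-b|^p-|a|^p+p|a|^{p-2}a\cdot b$. This is a convex
function of $b$ which vanishes at $b=0$ together with its gradient. Since $|a|=|H|\neq0$,
it is smooth near $b=0$ with positive definite Hessian. Both bounds follow. \fin

\begin{proposition}
For small $L$ we have $\mu_m(L)\geq|H|^p-C\kappa^2$.
\end{proposition}
{\em Proof.} Let $u\in C_c^\infty(\R^N\setminus K)$. Polar coordinates in $\zeta$ give
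\[
\int t^{1-k}\,\partial_t\Psi\cdot(\nabla f)\circ\Psi\,dy\,d\zeta
=\int\partial_t(f\circ\Psi)\,dt\,d\omega\,dy=0 .
\]
We change variables in $A[f]$, subtract this identity and apply Lemma \ref{flatten}.
Regarding $W$ as a function of $x=\Psi(y,t\omega)$, we obtain
\begin{equation}
|A[f]|\leq C\int(\kappa+W^{1/2})\,d^{-k}fY\,dx .
\label{af}
\end{equation}

Next we recall a trace inequality \cite{MZ}. If a measure $\nu$ on $\R^{m+1}$ satisfies
$\nu(B_r)\leq ar^m$ for all balls, then $\int|F|\,d\nu\leq Ca\int|\nabla F|$ for all compactly
supported Lipschitz functions $F$. By (\ref{carl}), the measure $W\,dy\,dt/t$ on $\{t>0\}$
satisfies the hypothesis with $a=C\kappa$: we use the Carleson bound if the center of the ball
has height at most $2r$, and $W\leq CL^2$ otherwise. We take $F(y,t)=f(\Psi(y,t\omega))$ and
integrate over $\omega$. This gives
\begin{equation}
\int Wd^{-k}f\,dx\leq C\kappa\int d^{-k}fY\,dx .
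\label{trace}
\end{equation}

If $0\leq b\leq\delta$, then $bY\leq\delta\min(Y^2,Y)+b^2/\delta$. Fix a small $\delta>0$ and
let $L$ be small in terms of $\delta$. We apply this inequality in (\ref{af}) with
$b=C(\kappa+W^{1/2})$. We then use (\ref{trace}) and apply it again with $b=C\kappa/\delta$.
The outcome is
\[
|A[f]|\leq2\delta\int d^{-k}f\min(Y^2,Y)\,dx+C\delta^{-3}\kappa^2\int d^{-k}f\,dx .
\]
For $\delta$ small the first term is absorbed in Lemma \ref{subst}, and we are left with
$I[u]\geq-C\kappa^2\int|u|^pd^{-p}dx$. \fin

\section{Best constants in high dimension and for steep graphs}

Most of our examples are periodic in $y$. Suppose that $h$ and $u$ are periodic, and that
$u$ is Lipschitz and vanishes near $K$ and for large $|z|$. Then (\ref{hardy}) holds with the
integrals taken over one period, as one sees by multiplying $u$ by a slowly varying cut-off
in $y$. The same remark applies to inequalities of the form (\ref{improved}).

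\medskip
{\em Proof of Theorem A (2).} We construct graphs that are horizontal over most points $y$,
and yet are as close to $(y,z)$ as (\ref{vert}) allows. In this proof constants may depend on
$k,p,L,R$ and the test function, but not on $m$.

Let $n=[m/k]$ and $\epsilon=n^{-1/4}$. Choose disjoint sets
$I_1,\ldots,I_k\subset\{1,\ldots,m\}$ with $n$ elements each. With
$\psi(t)=\dist(t,\Z)-1/4$, define
\[
g_j(y)=\frac\epsilon{\sqrt n}\sum_{i\in I_j}\psi(y_i/\epsilon),\qquad
h_j=L\,{\rm sgn}(g_j)\,\bigl(|g_j|-\sqrt\epsilon\bigr)_+ .
\]
The $g_j$ are $1$-Lipschitz and depend on disjoint sets of variables. Hence
$h=(h_1,\ldots,h_k)$ is $L$-Lipschitz.

Fix $R>0$, and let $F_j(y)$ be the proportion of indices $i\in I_j$ with
$\dist(y_i/\epsilon,\frac12\Z)\leq R\epsilon$. Call $y$ {\em good} if $|g_j(y)|<\sqrt\epsilon$
and $F_j(y)\leq\sqrt\epsilon$ for all $j$. Over a period, $g_j^2$ has mean $\epsilon^2/48$ and
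$F_j$ has mean at most $4R\epsilon$. So the proportion of good points tends to one as
$m\to\infty$.

Let $y$ be good and $|z|<R$. Then $h=0$ near $y$. Put $\tau=Lz/\lambda^2$ and
\[
y_i'=y_i+\tau_jn^{-1/2}\psi'(y_i/\epsilon),\qquad i\in I_j,
\]
leaving the remaining coordinates unchanged. Then $|y'-y|=|\tau|$ and
$|g_j(y')-g_j(y)-\tau_j|\leq2RF_j(y)$, so that $|h(y')-L\tau|\leq C\sqrt\epsilon$. Since
$|\tau|^2+|z-L\tau|^2=|z|^2/\lambda^2$, this and (\ref{vert}) give
\[
|z|/\lambda\leq d(y,z)\leq|z|/\lambda+C\sqrt\epsilon .
\]

Now let $\phi\in C_c^\infty(\{0<|z|<R\})$ and $u(y,z)=\phi(z-h(y))$. Everywhere we have
$|\nabla u|\leq\lambda|\nabla\phi|$, and on the support of $u$ the distance $d$ stays in a fixed
compact subset of $(0,R)$. Hence, for any continuous $V$ and per unit volume in $y$,
\[
\int|\nabla u|^pdx\to\int_{\R^k}|\nabla\phi|^pdz,\qquad
\int V(d)|u|^pdx\to\int_{\R^k}V(|z|/\lambda)|\phi|^pdz
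\]
as $m\to\infty$. Taking $V(t)=t^{-p}$ we get $\limsup\mu_m(L)\leq\lambda^{-p}|H|^p$.
If (\ref{improved}) holds for all $m$ with second constant $B>0$ and exponent $\gamma>0$, we get
\[
\int_{\R^k}|\nabla\phi|^pdz\geq\int_{\R^k}
\Bigl(|H|^p+BX^\gamma\Bigl(\frac{|z|}{\lambda D}\Bigr)\Bigr)\frac{|\phi|^p}{|z|^p}dz .
\]
By \cite[Theorem 5.1]{BFT} this forces $\gamma\geq2$, and $B\leq\frac{p-1}{2p}|H|^{p-2}$ if
$\gamma=2$. \fin

For Theorem B we need a map of Peano type whose image is a tree. Let $\ell_j=2^{mj}$, $b_0=1$
and $b_j=2^k(b_{j-1}+\sqrt k\,\ell_j)$. Then $b_j\geq\ell_j$ and
\begin{equation}
b_j\leq C\ell_j\ \ (m>k),\qquad b_j\leq C(j+1)\ell_j\ \ (m=k),\qquad
b_j\leq C\ell_j^{k/m}\ \ (m<k).
\label{bj}
\end{equation}

\begin{lemma}\label{tree}
For $J\geq1$ there is a $1$-Lipschitz map $g_J:\R^m\to\R^k$, vanishing outside
$E_J=[-b_J,b_J]^m$, with the following properties.

{\rm(i)} Each point of $[-\ell_J,\ell_J]^k$ is within distance $\sqrt k$ of $g_J(E_J)$.

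{\rm(ii)} The graph of $g_J$ over $E_J$ is covered by pieces of levels $j=1,\ldots,J$. There are
at most $C(\ell_J/\ell_j)^k$ pieces of level $j$, and each is the product of a subcube of $E_J$
of side at most $Cb_j$ and a segment of length at most $C\ell_j$.
\end{lemma}
{\em Proof.} Let $g_0=0$. Given $g_{j-1}$, divide $[-\ell_j,\ell_j]^k$ into $2^{mk}$ cubes of
side $2\ell_{j-1}$. For the center $z_0$ of each of them consider the map
\[
g_{j-1}(y)+z_0\Bigl(1-\frac{\dist(y,E_{j-1})}{\sqrt k\,\ell_j}\Bigr)_+ .
\]
It is $1$-Lipschitz and vanishes outside $2^{-k}E_j$. Outside $E_{j-1}$ its values lie on the
segment $[0,z_0]$. The cube $E_j$ is the union of $2^{mk}$ translates of $2^{-k}E_j$, and we
obtain $g_j$ by placing one of these maps on each. Both properties follow by induction. \fin

{\em Proof of the upper bounds in Theorem B.} Since $\mu_m(L)\leq|H|^p$, we may assume that
$L$ is large and $p\leq N-1$. Let $\Lambda=\ell_J$, where $b_J\leq c_0L$ with $c_0$ small, and
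let $P\geq1$. We define
\begin{equation}
h(y)=g_J(Ly)+e_1\min\{\dist(Ly,E_J),3\Lambda\},\qquad y\in[-P/2,P/2]^m,
\label{forest}
\end{equation}
and extend $h$ periodically. This map is $L$-Lipschitz, and by Lemma \ref{tree} (i)
\[
d(y,z)\leq|y|+C,\qquad z\in[-\Lambda,\Lambda]^k .
\]
Fix $\phi\in C_c^\infty((-2,2)^k)$ with $\phi=1$ on $[-1,1]^k$.

{\bf(a)} $p<k$. Here a test function need not vanish near $K$. Indeed, by (\ref{vert}), cutting
it off at distance $\epsilon$ costs $O(\epsilon^{k-p})$ for fixed $h$. If $m<k$, then by
(\ref{bj}) we may take $\Lambda\asymp L^{m/k}$. With $P=1$ and $u=\phi(z/\Lambda)$ we get
$\mu_m(L)\leq C\Lambda^{-p}$. If $m\geq k$ we use instead $h_i(y)=L\,\dist(y_i,\Z)-L/4$,
$i\leq k$. Then $d\leq C$ for $z\in[-L/4,L/4]^k$, and $u=\phi(4z/L)$ gives $\mu_m(L)\leq CL^{-p}$.

{\bf(b)} $k<p<N-1$. Let $s=N-1-p$, so that $0<s<m-1$, and let $h$ be given by (\ref{forest}).
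In one period, the part of $K$ outside the plane $z=3\Lambda e_1$ is covered by the rescaled
pieces of Lemma \ref{tree} (ii) and one more piece of level $J$. A piece of level $j$ lies
within distance $Cb_j/L$ of a segment of length $C\ell_j$. So there is a Lipschitz cut-off
which vanishes near the piece, equals one at distances greater than $Cb_j/L$ from it, and has
$p$-energy at most $C\ell_j(b_j/L)^s$.

Let $u$ be $\phi(z/\Lambda)$ times the minimum of all these cut-offs. As $c_0$ is small, the
minimum equals one for $|y|\geq1/4$. Dividing (\ref{hardy}) by $\Lambda^k$ we find
\begin{equation}
\mu_m(L)\int_{1/4<|y|<P/2}\frac{dy}{|y|^p}\leq
C\Bigl(P^m\Lambda^{-p}+L^{-s}\sum_{j=1}^J\ell_j^{1-k}b_j^s\Bigr).
\label{cost}
\end{equation}
Note that $1-k+s=m-p$. There are three cases.

If $p<m$, then $m>k$ and the sum is at most $C\Lambda^{m-p}$. We take $P=1$ and
$\Lambda\asymp L^{s/m}$, and obtain $\mu_m(L)\leq CL^{-ps/m}$.

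If $p>m$, the sum is bounded, by (\ref{bj}). For $m<k$ this is because
$ks/m<k-k/m<k-1$. We take $P=1$ and $\Lambda\asymp L^{s/p}$. Then $b_J=o(L)$, and
$\mu_m(L)\leq CL^{-s}$.

If $p=m$, then $m>k$, and we take $\Lambda\asymp L$ and $P=L^{1-s/m}$. The right hand side of
(\ref{cost}) is at most $CL^{-s}\log L$, while the integral on the left is of order $\log L$.
Again $\mu_m(L)\leq CL^{-s}$.

{\bf(c)} $p=N-1>k$. Let $h(y)=L|y|e_1$ and let $r$ be the distance from the $z_1$-axis. Take
$u=\phi_1(z_1)\phi_2(\log r/\log L)$, with fixed non-zero $\phi_1\in C_c^\infty(1,2)$ and
$\phi_2\in C_c^\infty(-\frac12,-\frac14)$. On the support of $u$ we have $0<d\leq2r$. Hence
$\int|u|^pd^{-p}dx\geq c\log L$, whereas $\int|\nabla u|^pdx\leq C(\log L)^{1-p}$. \fin

{\bf Remark.} Let $k=1$. The weak Hardy constant of a bounded domain $\Omega$ is the supremum
of those $a$ for which $\int|\nabla u|^p+b\int|u|^p\geq a\int|u|^pd^{-p}$ holds on
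$C_c^\infty(\Omega)$ for some $b$. Suppose that $\partial\Omega$ is locally a rotated
$L$-Lipschitz graph. A partition of unity $\sum\chi_j^p=1$ then shows that this constant is at
least $\mu_m(L)$.

The bound is attained. To see this, take a sequence of graphs and of compactly supported test
functions above them whose quotients tend to $\mu_m(L)$. Truncating $h$ between
$\pm L(R-|y|)_+$ with $R$ large, we may assume that each $h$ has compact support. We then place
disjoint shrinking copies of these graphs on a flat part of the boundary of a smooth domain.

\section{Best constants for almost flat graphs}

In this section we prove that $\mu_m(L)\leq|H|^p-c\kappa^2$, which completes the proof of
Theorem C. Throughout, $L$ is small, and integrals of periodic functions are taken per unit
volume in $y$. We first reduce the problem to a quantitative failure of (C).

\begin{lemma}\label{reduce}
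Let $h$ and $w$ be periodic, with $w$ smooth and supported in
$\{t_0\leq d\leq t_0e^{C_1/\kappa}\}$. Suppose that
\[
|w|+d|\nabla w|\leq1,\qquad\int d^{2-k}|\nabla w|^2dx\leq C_1\kappa,\qquad
|A[w]|\geq\kappa/C_1 .
\]
Then $\mu_m(L)\leq|H|^p-c\kappa^2$ for $L\leq L_0$, where $c$ and $L_0$ depend also on $C_1$.
\end{lemma}
{\em Proof.} Let $\chi_0$ be smooth and positive, with $\chi_0=1$ on $[-1,1]$ and
$\chi_0(\tau)=e^{-|\tau|}$ for $|\tau|\geq2$. For $0<\epsilon\leq1/C_1$ and small $|\delta|$ put
\[
\chi(t)=\chi_0\bigl(\epsilon\kappa\log(t/t_0)\bigr),\qquad f=\chi(d)+\delta w,\qquad
u=d^{-H}f^{1/p}.
\]
As $\chi(d)=1$ on the support of $w$, we have $f\asymp\chi(d)$ and
$Y\leq C(\epsilon\kappa+|\delta|\,d|\nabla w|)\leq1$.

Let $V(t)$ be the volume of $\{d<t\}$ and $\omega_k$ that of the unit ball of $\R^k$. By
(\ref{vert}), $V(t)=\omega_kt^k(1+O(L^2))$. Integrating by parts, and using
$\int_0^\infty\chi'dt=0$, we get
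\[
\int d^{-k}f\,dx\leq\frac C{\epsilon\kappa},\qquad
A[\chi(d)]=-\int_0^\infty(t^{1-k}\chi')'\,(V-\omega_kt^k)\,dt=O(L^2).
\]
In particular $u/d$ and $\nabla u$ are in $L^p$. By a cut-off in $d$, (\ref{hardy}) therefore
applies to $u$. We choose the sign of $\delta$ so that $\delta HA[w]>0$. Lemma \ref{subst} yields
\[
I[u]\leq C\epsilon\kappa+CC_1\delta^2\kappa+CL^2-|H|^{p-1}|\delta|\kappa/C_1 .
\]
Taking first $\delta$, then $\epsilon$, and then $L$ small, we obtain $I[u]\leq-c\kappa$. Since
$\int|u|^pd^{-p}dx\leq C/(\epsilon\kappa)$, the lemma follows. \fin

Let $\Gamma$ be a primitive of $t^{1-k}$. The function $\Gamma(|z|)$ is harmonic for $z\neq0$.
Hence, if $w$ is supported away from $K$ and from $\{z=0\}$,
\begin{equation}
A[w]=\int\bigl(\Gamma(|z|)-\Gamma(d)\bigr)\Delta w\,dx .
\label{aw}
\end{equation}
We fix a non-zero function $\phi\geq0$ in $C_c^\infty(\{|z-e_1|<1/10\})$. The next lemma gives
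the effect of a spike of height $a$ at distance $t$. It may be used in any orthonormal coordinates.

\begin{lemma}\label{spike}
Let $a/t$ be sufficiently small and $\rho=\sqrt{at}$. Suppose that $K$ contains a point
$(y_0,z_0)$ with $|y_0|\leq\rho/10$ and $|z_0-ae_1|\leq a/100$, and that all $(y,z)\in K$ satisfy
\begin{equation}
|z|\leq2a\quad\mbox{if }|y|\leq\frac\rho2,\qquad\quad
|z|\leq\frac a{10}+\frac{|y|^2}{1000t}\quad\mbox{if }|y|>\frac\rho2 .
\label{hyp}
\end{equation}
Then there is a smooth $w$, supported in $U=\{|y|\leq4\rho,\ |z-te_1|\leq t/10\}$, such that
\[
|w|+d|\nabla w|\leq1,\qquad\int d^{2-k}|\nabla w|^2dx\leq C\frac at\rho^m,\qquad
A[w]\leq-c\frac at\rho^m .
\]
Here the integrals are over $\R^N$. Moreover $0.8t\leq d\leq1.2t$ on $U$.
\end{lemma}
{\em Proof.} Let $x=(y,z)\in U$. We have $0.8t\leq|z-z_0|\leq|z|-0.9a$, and so
\[
d(x)\leq|z|-0.9a+|y-y_0|^2/(1.6t).
\]
In the other direction, let $x'=(y',z')\in K$. Then $|x-x'|^2\geq|z|^2-2|z||z'|+|y-y'|^2$.
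If $|y'|>\rho/2$, then (\ref{hyp}) gives $|z'|\leq0.14a+|y-y'|^2/(500t)$, whence
$|x-x'|\geq|z|-a/4$. If $|y'|\leq\rho/2$, then $|x-x'|\geq|z|-2a$, and even $|x-x'|\geq|z|$ when
$|y|\geq3\rho$. To summarize, $|z|-d=O(a)$ on $U$, and
\begin{equation}
|z|-d\geq\frac a2\quad\mbox{if }|y|\leq\frac\rho2,\qquad\quad
|z|-d\leq\frac a4\quad\mbox{if }3\rho\leq|y|\leq4\rho .
\label{gap}
\end{equation}

Take smooth radial probability densities $\psi_1$ on $\{|y|<1/2\}$ and $\psi_2$ on
$\{3<|y|<4\}$, both compactly supported. By Newton's theorem there is
$\psi\in C_c^\infty(\{|y|<4\})$ with $\Delta\psi=\psi_2-\psi_1$. We put
$w=(a/t)\,\psi(y/\rho)\,\phi(z/t)$. Then $|w|+t|\nabla w|\leq C\sqrt{a/t}$, which gives the first
two assertions. Furthermore, on $U$,
\begin{align*}
\Delta w&=t^{-2}\bigl[(\psi_2-\psi_1)(y/\rho)\,\phi(z/t)+O(a/t)\bigr],\\
\Gamma(|z|)-\Gamma(d)&=|z|^{1-k}\bigl[|z|-d+O(a^2/t)\bigr].
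\end{align*}
By (\ref{aw}) and (\ref{gap}), $A[w]\leq(-c+Ca/t)(a/t)\rho^m$. \fin

{\em Proof of the upper bound in Theorem C.} In each case we produce $h$ and $w$ as in
Lemma \ref{reduce}. We write $\ell=\log(1/L)$.

\medskip
{\bf(a)} $m=1$. Let $h(y)=(L\cos y)\,e_1$. For each power of two $t\in[L^{-1/4},L^{-1/2}]$ put
$w_t=(L/t)\,\phi(z/t)\cos y$. On the support of $w_t$, (\ref{vert}) gives
\[
\Gamma(|z|)-\Gamma(d)=|z|^{1-k}\Bigl(L\frac{z_1}{|z|}\cos y+O(L^2t)\Bigr),
\]
while $\Delta w_t=-w_t+O(L/t^3)$. By (\ref{aw}),
\[
A[w_t]\leq-cL^2+C(L^3t+L^2t^{-2})\leq-cL^2/2 .
\]
Also $|w_t|+d|\nabla w_t|\leq CL$ and $\int d^{2-k}|\nabla w_t|^2dx\leq CL^2$. The $w_t$ have
disjoint supports and their number is of order $\ell$. Since $\kappa=L^2\ell$, their sum is the
required function.

\medskip
{\bf(b)} $m\geq3$. We use $n=[1/\kappa]$ generations of conical spikes. Let $M\geq10$ be a large
integer, let $c_1$ be a small constant, and put
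\[
\epsilon=c_1\kappa,\qquad r_j=M^{-j},\qquad a_j=\epsilon r_j,\qquad
t_j=10^{-4}r_j/\epsilon,\qquad j=1,\ldots,n .
\]
We select a point $q\in r_j\Z^m$ for generation $j$ if
\[
\dist(q,r_i\Z^m)\geq a_i/L+\sqrt{r_ir_j}\qquad\mbox{for all }i<j .
\]
Because $\kappa^{m-1}=L^m$, the proportion of points of $r_j\Z^m$ that are not selected is at most
\[
C\sum_{i<j}\bigl(\epsilon/L+M^{-(j-i)/2}\bigr)^m\leq C\bigl(c_1^m+M^{-m/2}\bigr).
\]
We fix $c_1$ and $M$ so that this is at most $1/2$. Define
\[
h(y)=e_1\sum_{j=1}^n\ \sum_{q\ {\rm selected}}(a_j-L|y-q|)_+ .
\]
As $\epsilon=o(L)$, the terms have disjoint supports, and $h$ is periodic and $L$-Lipschitz.

Place the origin at a selected point of generation $j$. We check that Lemma \ref{spike} applies
with $a=a_j$, $t=t_j$ and $\rho=r_j/100$. Note that $|y|^2/(1000t)=10\epsilon|y|^2/r_j$. The spike
at the origin has radius less than $\rho/2$. The other spikes of generation $j$ lie in
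$|y|\geq r_j/2$, where this quantity exceeds $a_j$. Those of generation $i<j$ lie in
$|y|\geq\sqrt{r_ir_j}$, where it exceeds $a_i$. Later spikes have height at most $a_j/10$. Thus
(\ref{hyp}) holds.

The resulting functions have disjoint supports; let $w$ be their sum. Per unit volume, each
generation contributes at most $C\epsilon^2$ to $\int d^{2-k}|\nabla w|^2dx$ and at most
$-c\epsilon^2$ to $A[w]$. Now $n\epsilon^2\asymp\kappa$, and on the support of $w$ the function
$\log d$ ranges over an interval of length at most $C/\kappa$. So Lemma \ref{reduce} applies.

\medskip
{\bf(c)} $m=2$. Here the spikes have a logarithmic profile and may stand on one another. Fix a
smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $(-\infty,\frac12]$ and $\vartheta=1$ on
$[\frac34,\infty)$. With $a=c_1\kappa$ put $b(y)=a\,\vartheta(\log|y|/\log L)$. Then $b(0)=a$,
the function $b$ is supported in $|y|\leq L^{1/2}$, and
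\[
\|\nabla b\|_\infty=o(L),\qquad\|D^2b\|_\infty\leq1,\qquad
\int_{\R^2}|\nabla b|^2dy\leq Ca^2/\ell .
\]
Let $M=[L^{-10}]$, $r_j=M^{-j}$, $n=[1/(\kappa\ell)]$ and $g_0=0$. We select $q\in r_j\Z^2$ if
$|\nabla g_{j-1}(q)|\leq L/2$, and define
\[
g_j(y)=g_{j-1}(y)+\sum_{q\ {\rm selected}}r_j\,b\Bigl(\frac{y-q}{r_j}\Bigr),\qquad h=g_ne_1 .
\]
We have $|D^2g_{j-1}|\leq2/(Mr_j)$, and so $|\nabla g_j|\leq L$ by induction. Integrating the
cross term by parts, we see that each step increases the mean of $|\nabla g_j|^2$ by at most
$Ca^2/\ell+Ca/M$. These means therefore never exceed $Cc_1^2\kappa/\ell^2=Cc_1^2L^2$. If $q$ is
not selected, then $|\nabla g_{j-1}|\geq L/4$ on the square of side $r_j$ centered at $q$. Hence,
for $c_1$ small and fixed, at least half of the points of each generation are selected.

Consider a selected point $q$ of generation $j$, and rescale so that $r_j=1$ and $q=0$. Let $T$
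be the affine function tangent to $g_{j-1}$ at $0$, and let $v=g_n-T$. Then
\begin{equation}
|v(y)-b(y)|\leq\frac{|y|^2}M+\frac{2a}M+a\,{\bf1}_{\{|y|\geq1/2\}}\leq\frac{2a}M+5a|y|^2 .
\label{vb}
\end{equation}
Choose orthonormal coordinates $(y',z')$ centered at $x_q=(q,g_{j-1}(q)e_1)$, in which the graph
of $Te_1$ is $\{z'=0\}$ and the $z_1'$-axis has the direction of $(-\nabla T,e_1)$. Since
$|v(y)|\leq2a+2L|y|$, the point $(y,h(y))$ satisfies
\[
z'=(1+O(L^2))\,v(y)\,e_1,\qquad|y'|=(1+O(L^2))|y|+O(La).
\]
Let $t$ be a power of two for which $\rho=\sqrt{at}$ lies in $[L^{1/3},L^{1/4}]$. The number of
such $t$ is of order $\ell$. We have $a/t\to0$, $L^{1/2}=o(\rho)$ and $1/t\geq aL^{-1/2}$.
By (\ref{vb}), the hypotheses of Lemma \ref{spike} hold in the new coordinates.

We claim that the functions supplied by the lemma have disjoint supports. For different pairs
$(j,t)$ the ranges of $d$ are disjoint. Suppose that $x$ lies in the supports belonging to
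$q\neq q'$ with the same $j$ and $t$. Let $P_q$ be the orthogonal projection onto the tangent
space of the graph of $g_{j-1}e_1$ at $x_q$. Then $|P_q(x-x_q)|\leq4\rho$ and $|x-x_q|\leq2t$,
and similarly for $q'$. Still with $r_j=1$, we get
\[
\tfrac12|q-q'|\leq|P_q(x_{q'}-x_q)|\leq8\rho+2t\|P_q-P_{q'}\|\leq8\rho+Ct|q-q'|/M .
\]
This is impossible, because $|q-q'|\geq1$ and $t\leq L^{-2}$.

Let $w$ be the sum of all these functions. Since $(a/t)\rho^2=a^2$, each pair $(j,t)$ contributes,
per unit area, at most $Ca^2$ to $\int d^{2-k}|\nabla w|^2dx$ and at most $-ca^2$ to $A[w]$.
Finally $n\ell a^2\asymp\kappa$ and $n\log M\leq C/\kappa$. So Lemma \ref{reduce} applies in this
case too. \fin

\section{Appendix}

We prove the Carleson estimate that was used in (\ref{carl}). The notation is that of Section 2.

\begin{lemma}\label{square}
For small $L$ we have $\|\alpha^2\|_*\leq CL^2$ and $\|W_i\|_*\leq C\kappa$, $i=1,2,3$.
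\end{lemma}
{\em Proof.} We start with two standard facts. First, let $\psi\in C_c^\infty(\R^m)$ have mean
zero and $\psi_t=t^{-m}\psi(\cdot/t)$. Plancherel's theorem, applied to the restriction of $Dh$
to a ball, gives $\|\,|\psi_t*Dh|^2\|_*\leq CL^2$. Second, by Fubini's theorem,
\begin{equation}
\bigl\|\langle V(\cdot,\tau t)\rangle_{B(y,3t)}\bigr\|_*\leq C\|V\|_*,\qquad V\geq0,\quad0<\tau\leq1 .
\label{aver}
\end{equation}

The entries of $\partial_th_t$, $tD^2h_t$ and $t\partial_tDh_t$ are sums of terms of the form
$\psi_t*Dh$. For $\partial_th_t$ the kernel is $-y\varphi(y)$, which has mean zero because
$\varphi$ is radial. By Sobolev's embedding, $\alpha^2(y,t)$ is bounded by the means over
$B(y,3t)$ of the squares of finitely many such terms. Hence $\|\alpha^2\|_*\leq CL^2$.

We next estimate $W_1$. Let $|y'-y|\leq t$ and $0<\tau\leq1$. At every point of $B(y',\tau t)$ we
have $\alpha(\cdot,\tau t)\geq|(\partial_th_t)|_{\tau t}(y')|$, where the derivative is evaluated
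at the scale $\tau t$. This derivative is therefore at most
$C\tau^{-m/2}\langle\alpha^2(\cdot,\tau t)\rangle^{1/2}_{B(y,3t)}$. Put $\epsilon=\kappa/(800L)$.
We use $|h-h_{\epsilon t}|\leq L\epsilon t$, integrate over the scales between $\epsilon t$ and
$t$, and apply Taylor's formula to $h_t$. This gives
\[
\beta(y,t)\leq\frac\kappa{800}+\alpha(y,t)
+C\int_\epsilon^1\tau^{-m/2}\langle\alpha^2(\cdot,\tau t)\rangle_{B(y,3t)}^{1/2}\,d\tau .
\]
Where $\beta\geq\kappa/400$, the first term can be absorbed. By Minkowski's inequality and
(\ref{aver}),
\[
\|W_1\|_*\leq CL^2\Bigl(1+\int_\epsilon^1\tau^{-m/2}d\tau\Bigr)^2 .
\]
The right hand side is at most $CL^2$ if $m=1$, at most $CL^2\log^2(1/L)$ if $m=2$, and at most
$CL^m\kappa^{2-m}=C\kappa$ if $m\geq3$.

For $W_3$ we substitute $r=2\theta t\leq t$ in each term, and note that
\[
\sum_\theta\theta^2\,{\bf1}_{\{\beta(y,r)\geq\theta/400\}}\leq CW_1(y,r).
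\]
Hence $\|W_3\|_*\leq C\|W_1\|_*$.

It remains to treat $W_2$. For $y\in B(y_0,R)$ and $t<R$ we may replace $Dh$ by
$F=Dh\,{\bf1}_{B(y_0,2R)}$. With $F_t=\varphi_t*F$ we write
\[
F_{2\theta t}-F_t=\varphi_{2\theta t}*(F_{\kappa t}-F_t)+\varphi_{2\theta t}*(F-F_{\kappa t})
+\varphi_t*(F_{2\theta t}-F).
\]
Uniformly in $\theta$, the first term is dominated by the Hardy--Littlewood maximal function of
$F_{\kappa t}-F_t$. For the other two terms we replace the maximum over $\theta$ by the sum,
which has at most $C\log(1/L)$ terms. For $0<a\leq b$ and all $\xi$,
\[
\int_0^\infty|\hat\varphi(\kappa t\xi)-\hat\varphi(t\xi)|^2\frac{dt}t\leq C\log\frac1\kappa,
\qquad
\int_0^\infty|\hat\varphi(bt\xi)|^2\,|1-\hat\varphi(at\xi)|^2\frac{dt}t\leq C .
\]
Plancherel's theorem now gives $\|W_2\|_*\leq CL^2\log(1/L)\leq C\kappa$. \fin

\end{document}
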